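\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\im}{im}
\newcommand{\field}{\mathbf{k}}
\newcommand{\tors}{\mathsf{t}}
\newcommand{\stors}{\mathsf{s}}
\newcommand{\tfree}{\mathsf{f}}
\newcommand{\ctf}{\widetilde{\mathsf{d}}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
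\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}

\title[Grid representations with epimorphic structure maps]
{Adapted bases and the representation theory of grids with epimorphic structure maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer, Botnan, Oppermann and Steen proved that the representations of an
$m\times n$ grid with surjective horizontal maps form, modulo $mn$ rectangle
modules, a category equivalent to that of all representations of an
$m\times(n-1)$ grid. We give a short proof which uses no tilting theory and no
cotorsion pairs. It rests on a basis adapted to two flags, and on moving the
generators of a module to the edge of the grid. The same argument applies to
grids that are surjective in both directions. We also give a short separate
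proof of the abstract form of the theorem, for torsion cotorsion triples in an
arbitrary abelian category.
\end{abstract}

\maketitle

\section{Introduction}

When a finite metric space is clustered, the outcome typically depends on a
scale and on a density threshold. Increasing the scale can merge clusters, but
it never creates new ones. If we keep finitely many values of both parameters
and pass to the vector spaces spanned by the clusters, we therefore obtain a
commutative grid of linear maps which are surjective in one direction.

How much simpler are such grids than arbitrary ones? Bauer, Botnan, Oppermann
and Steen \cite{BBOS} showed that surjectivity saves exactly one row. They
mention that a direct approach is possible, but derive the result from a
general theory of tilting subcategories. The purpose of this note is to give a
direct proof, which takes about a page.

\subsection{From a grid to a smaller grid}

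Fix any field $\field$ and integers $m,n\geq1$. Let $G_{m,n}$ be the poset
$\{1,\dots,m\}\times\{1,\dots,n\}$, and let $\rep G_{m,n}$ be the category of
functors from $G_{m,n}$ to finite dimensional $\field$-vector spaces. We call
the maps $X_{i,j}\to X_{i+1,j}$ \emph{horizontal} and the maps
$X_{i,j}\to X_{i,j+1}$ \emph{vertical}. Two superscripts select a full
subcategory by conditions on the horizontal and vertical maps, in this order:
$\e$ for surjective, $\m$ for injective, and $*$ for no condition. The quotient
of an additive category by a subcategory is formed by killing the morphisms that
factor through that subcategory.

\begin{construction}
For $X\in\rep G_{m,n}$, define a subrepresentation $\tors X\subseteq X$ by
\[
   (\tors X)_{i,j}=\ker[X_{i,j}\to X_{i,n}].
\]
This is the largest subrepresentation vanishing on the last row $j=n$. We
identify the representations vanishing on that row with those of $G_{m,n-1}$,
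so that $\tors$ becomes a functor to $\rep G_{m,n-1}$.
\end{construction}

For a convex subset $C$ of the grid, $\field_C$ denotes the representation with
$\field$ on $C$, zero elsewhere, and identity maps within $C$. By a
\emph{rectangle} we mean one of the $mn$ modules
$R_{i,j}=\field_{\{1,\dots,i\}\times\{j,\dots,n\}}$.

\begin{thm}[{\cite[Theorem~1.5]{BBOS}}; see Section~\ref{sec:one}]
\label{thm:main}
The objects of $\rep^{\e,\m}G_{m,n}$ are the finite direct sums of rectangles,
and $\tors$ gives an equivalence
\[
   \frac{\rep^{\e,*}G_{m,n}}{\rep^{\e,\m}G_{m,n}}\simeq\rep G_{m,n-1}.
\]
\end{thm}

Our proof comes from two observations. First, surjectivity passes to quotients,
so $X/\tors X$ is itself a sum of rectangles whenever $X$ has surjective
horizontal maps. This makes the functor full and faithful. Second, a preimage of
a module $M$ can be read off from a presentation of $M$: keep the relations, and
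move every generator to the first column.

Moving the generators to the corner $(1,1)$ instead leads to the following
companion result. Here $\mcH$ consists of the finite direct sums of the modules
$\field_{\{(x,y)\,\mid\,x<i\text{ or }y<j\}}$, for $1\leq i\leq m+1$ and
$1\leq j\leq n$.

\begin{thm}[{\cite[Theorem~1.7]{BBOS}}; see Section~\ref{sec:both}]
\label{thm:both}
There is an equivalence
\[
   \frac{\rep^{\e,\e}G_{m,n}}{\mcH}\simeq\rep G_{m-1,n-1}.
\]
\end{thm}

In \cite{BBOS}, the finite, tame and wild cases of these categories are read off
from the two equivalences and the known representation types of full grids
\cite{Les,LS}. That step is unchanged, and we do not repeat it.

\subsection{Torsion and cotorsion pairs}

The most general form of the result concerns an arbitrary abelian category. The
terminology is recalled in Section~\ref{sec:triples}.

\begin{thm}[{\cite[Theorems~1.8 and~2.33]{BBOS}}; see Section~\ref{sec:triples}]
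\label{thm:triple}
If $(\mcT,\mcF)$ is a torsion pair and $(\mcF,\mcD)$ is a cotorsion pair in an
abelian category, then the torsion functor $\tors$ gives an equivalence
\[
   \frac{\mcD}{\mcF\cap\mcD}\simeq\mcT,
\]
with quasi-inverse $T\mapsto\ctf T$.
\end{thm}

Our proof of this theorem has the same homological ingredients as the original
one. It is shorter because no inverse functor has to be constructed beforehand.

The larger saving concerns the grid. To deduce Theorem~\ref{thm:main} from
Theorem~\ref{thm:triple}, one has to produce a cotorsion pair. In \cite{BBOS}
this involves constructing torsion and cotorsion pairs from tilting
subcategories, resolving quiver representations functorially, building further
adjoint functors to obtain approximations, and finally dualizing. We need none
of these steps, and we do not use Theorem~\ref{thm:triple} either. The only
extension group we compute is the cokernel of a single structure map. We do not
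reprove the other results of \cite{BBOS}, such as the correspondence between
triples and tilting subcategories or the statements for general quivers.

\begin{remark}
Equivalences like Theorem~\ref{thm:triple} have been found several times. Dlab
and Ringel \cite{DR} obtained one for certain quasi-hereditary algebras, and
\cite[Remark~1.9]{BBOS} points to \cite[Proposition~V.5.2]{BR} and to an
unpublished manuscript of Beligiannis. Demonet and Iyama \cite[Theorem~4.1]{DI}
treat torsion pairs in Krull--Schmidt exact categories. Buan and Zhou \cite{BZ}
extend the result to support $\tau$-tilting modules using two-term complexes,
and Rundsveen \cite{Run} gives a more direct proof of their extension using
minimal universal extensions. Applying any of these to the grid still requires
identifying the subcategories involved and verifying the hypotheses.

The individual tools below are classical. Lemma~\ref{lem:flags} is a form of the
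Bruhat decomposition. Moving generators is a concrete instance of a familiar
pushout from cotorsion theory; compare \cite{Sal} and
\cite[Proposition~2.26]{BBOS}. The modules $P_p/P_q$ are the hook modules of
multiparameter persistence, see for instance \cite{BOOS}, and
Lemma~\ref{lem:rect} is also discussed in \cite[Section~8.4]{BL}. Our
contribution is to show that these tools alone prove the theorems.
\end{remark}

\section{Preliminary results on flags and (co)torsion pairs}

\subsection{Projectives and flags}

For $p\in G_{m,n}$, put $P_p=\field_{\{r\,\mid\,r\geq p\}}$. Then
$\Hom(P_p,Y)=Y_p$, so $P_p$ is projective, and every representation is a
quotient of a finite direct sum of such modules. If $p\leq q$, then
$P_q\subseteq P_p$. We agree that $P_q=0$ and $Y_q=0$ when $q=(m+1,j)$. With
this convention,
\[
   R_{i,j}=P_{(1,j)}/P_{(i+1,j)}.
\]
Applying $\Hom(-,Y)$ to $P_q\into P_p\onto P_p/P_q$ gives
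\begin{equation}\label{eq:ext}
   \Ext^1(P_p/P_q,Y)=\operatorname{coker}[Y_p\to Y_q].
\end{equation}
We use extension groups only through the following standard fact, valid in any
abelian category: if $U\subseteq X$ and $\Ext^1(X/U,Y)=0$, then every morphism
$U\to Y$ extends to $X$.

\begin{lemma}\label{lem:flags}
Given two chains of subspaces of a finite dimensional vector space $V$, there is
a basis of $V$ such that every member of either chain is spanned by basis
vectors.
\end{lemma}

\begin{proof}
Choose bases $e_1,\dots,e_d$ and $b_1,\dots,b_d$ whose initial segments span the
members of the first and of the second chain, respectively. Call the largest
index of a non-zero $e$-coordinate of a vector its pivot. For $s=1,\dots,d$ in
turn, lower the pivot of $b_s$ by subtracting multiples of $b_1,\dots,b_{s-1}$,
until it differs from all of their pivots. This does not change the span of any
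initial segment of the $b_s$. The pivots are now $1,\dots,d$ in some order, so
the $r$ vectors with pivot at most $r$ span $\langle e_1,\dots,e_r\rangle$.
\end{proof}

We call such a basis \emph{adapted} to the two chains.

\subsection{Torsion cotorsion triples}\label{sec:triples}

Nothing in this subsection is needed for Section~\ref{sec:grids}.

\begin{defn}
Let $\mcT,\mcF,\mcD$ be full subcategories of an abelian category $\mcA$, closed
under isomorphisms. Then $(\mcT,\mcF)$ is a \emph{torsion pair} if
$\Hom(\mcT,\mcF)=0$ and every object $A$ lies in an exact sequence
$\tors A\into A\onto\tfree A$ with $\tors A\in\mcT$ and $\tfree A\in\mcF$.

The pair $(\mcF,\mcD)$ is a \emph{cotorsion pair} if $\mcF$ is the left
$\Ext^1$-orthogonal of $\mcD$, $\mcD$ is the right $\Ext^1$-orthogonal of
$\mcF$, and every object $A$ lies in exact sequences $A\into\ctf A\onto F$ and
$D\into F'\onto A$ with $\ctf A,D\in\mcD$ and $F,F'\in\mcF$.
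\end{defn}

Since $\Hom(\mcT,\mcF)=0$, any morphism from $\mcT$ to $A$ factors through
$\tors A$. Hence the sequence $\tors A\into A\onto\tfree A$ is unique up to
isomorphism, and $\tors$ is an additive functor vanishing on $\mcF$. Being an
$\Ext^1$-orthogonal, $\mcF$ is closed under extensions.

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
Let $X,Y\in\mcD$.

\emph{Faithful.} If $g\colon X\to Y$ vanishes on $\tors X$, it factors through
$\tfree X$. In the sequence $\tfree X\into\ctf\tfree X\onto F$ both ends are in
$\mcF$, so the middle term is in $\mcF\cap\mcD$. As $\Ext^1(F,Y)=0$, the
morphism $\tfree X\to Y$ extends to the middle term. Thus $g$ is zero in the
quotient.

\emph{Full.} As $\Ext^1(\tfree X,Y)=0$, every morphism
$\tors X\to\tors Y\subseteq Y$ extends to $X$.

\emph{Dense.} For $T\in\mcT$, the sequence $T\into\ctf T\onto F$ shows that
$\tors\ctf T=T$.

A quasi-inverse therefore sends $T$ to $\ctf T$, and a morphism $T\to T'$ to the
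class of any extension $\ctf T\to\ctf T'$.
\end{proof}

Reading this proof in $\mcA^{\mathrm{op}}$ gives the statement for cotorsion
torsion triples, \cite[Theorem~2.13]{BBOS}.

\section{Applications to grid representations}\label{sec:grids}

\subsection{Epimorphisms in one direction}\label{sec:one}

We start with the first assertion of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:rect}
A representation lies in $\rep^{\e,\m}G_{m,n}$ if and only if it is a finite
direct sum of rectangles.
\end{lemma}

\begin{proof}
Rectangles clearly lie in $\rep^{\e,\m}G_{m,n}$. Conversely, for $F$ in this
category, consider the two chains
\[
   U_j=\im[F_{1,j}\to F_{1,n}]
   \qquad\text{and}\qquad
   K_i=\ker[F_{1,n}\to F_{i,n}]
\]
in $V=F_{1,n}$. The factorization $F_{1,j}\onto F_{i,j}\into F_{i,n}=V/K_i$
identifies $F_{i,j}$ with the image of $U_j$ in $V/K_i$, compatibly with all
structure maps. Choose a basis of $V$ adapted to both chains. The basis vectors
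in $U_j\setminus K_i$ then give a basis of $F_{i,j}$, and the structure maps
send each of them to itself or to zero. So $F$ is a direct sum with one summand
for each basis vector $b$, namely the rectangle supported on
$\{i\mid b\notin K_i\}\times\{j\mid b\in U_j\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functor $\tors$ vanishes on $\rep^{\e,\m}G_{m,n}$, so it is defined on the
quotient category. Let $X,Y\in\rep^{\e,*}G_{m,n}$. The horizontal maps of
$X/\tors X$ are surjective, since it is a quotient of $X$. Its vertical maps are
injective, since $(X/\tors X)_{i,j}$ embeds in $X_{i,n}$. Thus
\[
   X/\tors X\in\rep^{\e,\m}G_{m,n}.
\]

\emph{Faithful.} A morphism $X\to Y$ which vanishes on $\tors X$ factors through
$X/\tors X$, so it is zero in the quotient category.

\emph{Full.} By Lemma~\ref{lem:rect}, $X/\tors X$ is a sum of rectangles
$P_{(1,j)}/P_{(i+1,j)}$. The maps $Y_{1,j}\to Y_{i+1,j}$ are surjective, so
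\eqref{eq:ext} gives $\Ext^1(X/\tors X,Y)=0$. Hence every morphism
$\tors X\to\tors Y\subseteq Y$ extends to $X$.

\emph{Dense.} Let $M\in\rep G_{m,n}$ vanish on the last row. Write $M=L/W$, and
enlarge $L$ as follows:
\[
   W\;\subseteq\;L=\bigoplus_{s=1}^dP_{(i_s,j_s)}
    \;\subseteq\;\bar L=\bigoplus_{s=1}^dP_{(1,j_s)}.
\]
The horizontal maps of $\bar L$ are identities, so $Z=\bar L/W$ lies in
$\rep^{\e,*}G_{m,n}$. It contains $M$, and $M\subseteq\tors Z$ because $M$
vanishes on the last row. On the other hand, $Z/M=\bar L/L$ is a sum of
rectangles, so the image of $\tors Z$ in $Z/M$ lies in $\tors(Z/M)=0$. Therefore
$\tors Z=M$.
\end{proof}

\begin{ex}
Let $n=2$, and let $M$ be the interval module supported on $a\leq i<b$ in the
first row, where $1\leq a<b\leq m+1$. Then
$M=P_{(a,1)}/(P_{(b,1)}+P_{(a,2)})$. Moving the generator to the first column
gives $Z=P_{(1,1)}/(P_{(b,1)}+P_{(a,2)})$. This is the thin module supported on
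$i<b$ in the first row and on $i<a$ in the second, and indeed $\tors Z=M$.
\end{ex}

\begin{cor}
The functor $\tors$ induces a bijection from the isomorphism classes of
indecomposables in $\rep^{\e,*}G_{m,n}$ other than the rectangles to those of
all indecomposables in $\rep G_{m,n-1}$.
\end{cor}

\begin{proof}
Let $X$ be indecomposable and not a rectangle. Then $\tors X\neq0$ by
Lemma~\ref{lem:rect}, and $\End(\tors X)$ is a quotient of the local ring
$\End(X)$, so $\tors X$ is indecomposable. Given a second such object $Y$, lift
an isomorphism $\tors X\cong\tors Y$ and its inverse. The two composites of the
lifts are not nilpotent, so they are invertible by Fitting's lemma, and
$X\cong Y$. Finally, every indecomposable $M$ has a preimage, and some
indecomposable summand of that preimage already maps to $M$.
\end{proof}

\subsection{Epimorphisms in both directions}\label{sec:both}

We now replace $\tors X$ by the subrepresentation
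\[
   (\stors X)_{i,j}=\ker[X_{i,j}\to X_{i,n}\oplus X_{m,j}].
\]
This is the largest one vanishing on both the last row and the last column, so
$\stors$ is a functor to $\rep G_{m-1,n-1}$. The objects of $\mcH$ are the
finite direct sums of the modules $P_{(1,1)}/P_q$. Their structure maps are
surjective. Moreover $\stors$ vanishes on them: if $(x,y)$ is in the support of
$P_{(1,1)}/P_q$, then so is $(x,n)$ or $(m,y)$.

\begin{proof}[Proof of Theorem~\ref{thm:both}]
Let $X,Y\in\rep^{\e,\e}G_{m,n}$, and consider the two chains
\[
   U_i=\ker[X_{1,1}\to X_{i,n}]
   \qquad\text{and}\qquad
   K_j=\ker[X_{1,1}\to X_{m,j}]
\]
in $V=X_{1,1}$. Then $(X/\stors X)_{i,j}=V/(U_i\cap K_j)$. An adapted basis
splits $X/\stors X$ into one summand for each basis vector $b$, supported on the
complement of $\{i\mid b\in U_i\}\times\{j\mid b\in K_j\}$. Hence
$X/\stors X\in\mcH$.

It follows that a morphism $X\to Y$ vanishing on $\stors X$ factors through
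$\mcH$, so the induced functor is faithful. It is full because \eqref{eq:ext}
gives $\Ext^1(X/\stors X,Y)=0$. For density, let $M$ vanish on the last row and
column, write $M=L/W$ as before, and take $\bar L=P_{(1,1)}^d\supseteq L$. Then
$Z=\bar L/W$ has surjective structure maps, $M\subseteq\stors Z$, and
$Z/M=\bar L/L\in\mcH$. Thus $\stors Z=M$.
\end{proof}

\begin{remark}
Taking dual vector spaces and reversing the grid exchanges surjections with
injections. This turns Theorems~\ref{thm:main} and~\ref{thm:both} into the
corresponding equivalences for $\rep^{\m,*}G_{m,n}$ and $\rep^{\m,\m}G_{m,n}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBOS}
U.~Bauer, M.~B. Botnan, S.~Oppermann, and J.~Steen,
\emph{Cotorsion torsion triples and the representation theory of filtered
hierarchical clustering}, Adv. Math. \textbf{369} (2020), 107171.
arXiv:1904.07322.

\bibitem{BR}
A.~Beligiannis and I.~Reiten,
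\emph{Homological and homotopical aspects of torsion theories},
Mem. Amer. Math. Soc. \textbf{188} (2007), no.~883.

\bibitem{BL}
M.~B. Botnan and M.~Lesnick,
\emph{An introduction to multiparameter persistence}, arXiv:2203.14289.

\bibitem{BOOS}
M.~B. Botnan, S.~Oppermann, S.~Oudot, and L.~Scoccola,
\emph{On the bottleneck stability of rank decompositions of multi-parameter
persistence modules}, arXiv:2208.00300.

\bibitem{BZ}
A.~B. Buan and Y.~Zhou,
\emph{Weak cotorsion, $\tau$-tilting and two-term categories},
arXiv:2111.10995.

\bibitem{DI}
L.~Demonet and O.~Iyama,
\emph{Lifting preprojective algebras to orders and categorifying partial flag
varieties}, Algebra Number Theory \textbf{10} (2016). arXiv:1503.02362.

\bibitem{DR}
V.~Dlab and C.~M. Ringel,
\emph{The module theoretical approach to quasi-hereditary algebras},
Representations of algebras and related topics, London Math. Soc. Lecture Note
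Ser., vol.~168, Cambridge Univ. Press, 1992, pp.~200--224.

\bibitem{Les}
Z.~Leszczy\'nski,
\emph{On the representation type of tensor product algebras},
Fund. Math. \textbf{144} (1994), 143--161.

\bibitem{LS}
Z.~Leszczy\'nski and A.~Skowro\'nski,
\emph{Tame triangular matrix algebras},
Colloq. Math. \textbf{86} (2000), 259--303.

\bibitem{Run}
E.~S. Rundsveen,
\emph{Universal extensions and Ext-orthogonal complements of torsion classes},
arXiv:2410.02322.

\bibitem{Sal}
L.~Salce,
\emph{Cotorsion theories for abelian groups},
Symposia Mathematica, vol.~XXIII, Academic Press, 1979, pp.~11--32.

\end{thebibliography}

\end{document}
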